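\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Li}{\operatorname{Li}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\G}{\mathcal G}

\begin{document}

\title[Partitions with no $k$-sequence at roots of unity]{Andrews' asymptotic for partitions with no short sequences at every root of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g_k(e^{-s})$ be the probability that, among independent events of probabilities $1-e^{-ns}$, no $k$ consecutive ones fail. Andrews conjectured the asymptotic of $g_k(q)$ as $q\to1$. Kane and Rhoades proved it, and Bringmann, Parry, and Rhoades found all further terms. For every $k\ge2$ we give the complete radial expansion of $g_k(q)$ at every root of unity. Four kinds of behavior occur, and for each $k\ge3$ some of the exponents are not real. We deduce that the Rademacher-type formula for partitions with no $2$-sequence has no analogue, in Bessel functions of real argument, for any $k\ge3$.
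\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

In their work on bootstrap percolation, Holroyd, Liggett, and Romik \cite{HLR} considered independent events $C_1,C_2,\dots$ with $\mathbf P_s(C_n)=1-e^{-ns}$, and the event $A_k$ that no $k$ consecutive $C_n$ all fail. Let $p_k(n)$ count the partitions of $n$ with no $k$-sequence, that is, with no $k$ consecutive part sizes. Put
$$G_k(q)=\sum_{n\ge0}p_k(n)q^n,\qquad g_k(q)=(q;q)_\infty G_k(q),$$
where $(y;q)_n=\prod_{0\le j<n}(1-yq^j)$. They showed that $\mathbf P_s(A_k)=g_k(e^{-s})$, and that
$$\log g_k(e^{-s})\sim-\frac{\lambda_k}{s},\qquad \lambda_k=\frac{\pi^2}{3K},\qquad K=k(k+1).$$
Bringmann and Mahlburg \cite{BM} determined $g_k(e^{-s})$ up to a power of $s$. Kane and Rhoades \cite{KR} then settled a conjecture of Andrews \cite{And} by proving
\begin{equation}\label{eq:KR}
g_k(e^{-s})=\frac{\sqrt{2\pi}}k\,s^{-\frac12}\exp\Big(-\frac{\lambda_k}s+O_k\big(s^{\frac1{2k+3}}\big)\Big).
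\end{equation}
Bringmann, Parry, and Rhoades \cite{BPR} replaced the error by a full expansion in powers of $s^{1/k}$, confirming computations of Zagier.

These results concern the single point $q=1$. For $k=2$ the other roots of unity are accessible, because Andrews \cite{And} expressed $g_2$ through a mock theta function. For $k\ge3$ we know of no result at any other root of unity. Here we treat all of them.

Fix $k\ge2$ and a root of unity $\zeta$ of order $c$. Put $c_0=\gcd(c,k)$ and $c_1=\gcd(c,k+1)$. We say that $\zeta$ is of the \emph{first kind} if $c$ is odd, or if $c_0$ and $k/c_0$ are both even and $c_0>c_1$. Otherwise $\zeta$ is of the \emph{second kind}. Define
$$(a,b,M,\ell)=\begin{cases}\big(k/c_0,\ (k+1)/c_1,\ 1,\ c\big)&\text{for the first kind,}\\ \big(c_0,\ c_1,\ K,\ c/(c_0c_1)\big)&\text{for the second kind,}\end{cases}$$
and set
$$a'=\frac ka,\quad b'=\frac{k+1}b,\quad \epsilon=(-1)^{a'+b'},\quad \alpha=\epsilon^a,\quad\beta=\epsilon^b,\quad\gamma=\frac ba,\quad\Lambda=Ma^2\ell^2 .$$
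For $\re u<0$ let
$$W(u)=\frac{u^2}2-k\Li_2(\alpha e^u)+\frac{k+1}{\gamma^2}\Li_2(\beta e^{\gamma u}).$$
Both $W$ and $\Lambda/c^2$ depend on $\zeta$ only through $\gcd(c,K)$.

\begin{theorem}\label{thm:main}
Let $q=\zeta e^{-s}$ and $s\downarrow0$.
\begin{enumerate}
\item If $\gcd(c,K)=1$, there are constants $\varpi$ and $e_j$, with $|\varpi|=1$, such that
$$g_k(q)\sim\frac{\varpi}k\sqrt{\frac{2\pi}{cs}}\,\exp\Big(-\frac{\lambda_k}{c^2s}\Big)\Big(1+\sum_{j\ge1}e_js^{j/k}\Big).$$
\item If $K\mid c$, there are constants $\varpi$ and $\kappa>0$, with $|\varpi|=1$, such that
$$g_k(q)=\varpi\sqrt{\frac{2\pi}{cs}}\,\exp\Big(-\frac{\pi^2}{6c^2s}+\frac s{24}\Big)\big(1+O(e^{-\kappa/s})\big).$$
\item Suppose that $1<\gcd(c,K)<K$, and that $\alpha=-1$ or $\gamma<1$. Then $W'$ has a unique negative real zero $u_0$, and
$$g_k(q)\sim \exp\Big(\frac{W(u_0)}{\Lambda s}\Big)\sum_{j\ge0}E_j(u_0)s^j .$$
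\item In all remaining cases, $W'$ has a unique zero $u_0$ of least real part in the half-strip $\re u<0$, $0<\im u<\pi$. We have $\im W(u_0)<0$, and
$$g_k(q)\sim\sum_{u\in\{u_0,\overline{u_0}\}}\exp\Big(\frac{W(u)}{\Lambda s}\Big)\sum_{j\ge0}E_j(u)s^j .$$
\end{enumerate}
In \textup{(3)} and \textup{(4)} the leading coefficients $E_0$ are the finite sums \eqref{eq:E0}. They are nonzero whenever $c\mid K$.
\end{theorem}

In (3) and (4), keeping the terms with $j<n$ leaves an error $O(s^ne^{\re W(u_0)/\Lambda s})$. Implied constants may depend on $k$ and $\zeta$. For $\zeta=1$ we have $\varpi=1$, so (1) contains \eqref{eq:KR} and the existence of the expansion in \cite{BPR}.

\begin{remark}
Every value of $\gcd(c,K)$ occurs for some $c\mid K$, so each of the exponents is attained. When $c\nmid K$, the expansions (3) and (4) still hold and $E_0$ can be evaluated for any given $\zeta$. We do not prove that it is always nonzero.
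\end{remark}

For example, take $k=3$ and $\zeta=i$. Then $e^{u_0}=i/\sqrt3$ and $w:=W(u_0)\approx-0.8225-2.5374\,i$, and
$$g_3(ie^{-s})=\Big(\frac{2+\sqrt3}{12}\Big)^{\frac14}e^{\frac{w}{12s}+\frac{\pi i}4}+\Big(\frac{2-\sqrt3}{12}\Big)^{\frac14}e^{\frac{\overline w}{12s}-\frac{\pi i}4}+O\big(se^{\frac{\re w}{12s}}\big).$$

Expansions like (3) were obtained for Nahm sums by Garoufalidis and Zagier \cite{GZ} and by Mizuno \cite{Miz}. In their theorems the relevant critical point is always a positive real solution of Nahm's equation. Andrews' series for $g_k$ is alternating, and the relevant point may be real, complex, or at infinity. Most of our work goes into locating it for all $k$ and $c$. Oscillation caused by complex dilogarithm values was found for a different series by Folsom, Males, Rolen, and Storzer \cite{FMRS}.

Theorem \ref{thm:main} has a consequence for $p_k(n)$. Call a sequence a \emph{Bessel term} if for large $n$ it equals
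$$\xi^{-n}\int\Big(\frac{n+n_0}y\Big)^{\nu/2}I_\nu\Big(2\sqrt{(n+n_0)y}\Big)\,d\mu(y).$$
Here $\xi$ is a root of unity, $n_0$ and $\nu$ are real, and $\mu$ is a complex measure with compact support in $(0,\infty)$. Rademacher's formula shows that $p(n)$ is a finite sum of Bessel terms up to $O(e^{\varepsilon\sqrt n})$, for every $\varepsilon>0$. The same holds for $p_2(n)$, by the formula of Bringmann and Mahlburg \cite{BM1}, which Bridges and Bringmann \cite{BB} made exact. It fails for every larger $k$.

\begin{theorem}\label{thm:nogo}
For each $k\ge3$ there is an $\varepsilon>0$ such that no finite sum of Bessel terms equals $p_k(n)+O(e^{\varepsilon\sqrt n})$.
\end{theorem}

The next section reduces Theorem \ref{thm:main} to the study of a one-dimensional integral.

\section{The Approach}\label{sec:approach}

\subsection{Setup}
Andrews \cite{And} proved that, for $|q|<1$,
$$g_k(q)=\sum_{i,j\ge0}\frac{(-1)^iq^{K(i+j)^2/2+(k+1)j(j+1)/2}}{(q^k;q^k)_i\,(q^{k+1};q^{k+1})_j}.$$
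Put
$$\phi_1(t)=\frac{(t^k;q^k)_\infty}{(t^{k+1};q^{k+1})_\infty},\qquad \phi_2(t)=\frac{(tq^{k+1};q^{k+1})_\infty}{(t;q^k)_\infty}.$$
Expand these by Euler's two identities. Grouping Andrews' sum by $n=ki+(k+1)j$, or by $n=i+j$, gives
$$g_k(q)=\sum_{n\ge0}q^{n(n+1)/2}\,[t^n]\phi_1(t)=\sum_{n\ge0}(-1)^nq^{Kn^2/2}\,[t^n]\phi_2(t).$$
Now let $q=\zeta e^{-s}$, and define
\begin{align*}
\chi(n)&=\zeta^{n(n+1)/2},&\Phi(t)&=\phi_1(te^{-s/2})&&\text{for the first kind,}\\
\chi(n)&=(-1)^n\zeta^{Kn^2/2},&\Phi(t)&=\phi_2(t)&&\text{for the second kind.}
\end{align*}
In both cases $g_k(q)=\sum_n\chi(n)e^{-Msn^2/2}[t^n]\Phi(t)$.

We claim that $\chi(n+\ell)=\epsilon\chi(n)$. For the first kind the ratio is $(-1)^{c+1}=(-1)^{c_0+c_1}$. For the second kind $c$ is even and the ratio is $(-1)^{\ell+a'b'\ell}$. This equals $\epsilon$ because $\ell,a',b'$ are pairwise coprime. Therefore
$$\chi(n)=\sum_{\tau^\ell=\epsilon}\G(\tau)\tau^n,\qquad \G(\tau)=\frac1\ell\sum_{n=0}^{\ell-1}\chi(n)\tau^{-n}.$$
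Since $\chi(n+j)=\chi(n)\chi(j)\zeta^{Mnj}$ and $\zeta^M$ has order $\ell$, the usual Gauss sum computation gives $|\G(\tau)|=\ell^{-1/2}$. Writing $e^{-Msn^2/2}$ as a Gaussian integral, we obtain for every $\sigma<0$
\begin{equation}\label{eq:integral}
g_k(q)=\frac1{i\sqrt{2\pi\Lambda s}}\sum_{\tau^\ell=\epsilon}\G(\tau)\int_{\sigma-i\infty}^{\sigma+i\infty}e^{u^2/2\Lambda s}\,\Phi\big(\tau e^{u/a\ell}\big)\,du .
\end{equation}
This is a form of the constant term method that goes back to Meinardus; see \cite{Zag}.

We use two standard expansions. Let $\xi$ be a root of unity of order $n$, and let $h\downarrow0$. The transformation law of the eta function gives
\begin{equation}\label{eq:eta}
(\xi e^{-h};\xi e^{-h})_\infty=\varpi_\xi\sqrt{\frac{2\pi}{nh}}\exp\Big(-\frac{\pi^2}{6n^2h}+\frac h{24}\Big)\big(1+O(e^{-\kappa/h})\big),
\end{equation}
with $|\varpi_\xi|=1$ and $\varpi_1=1$. Here and below, $\kappa$ denotes some positive constant. For fixed $\nu\ge0$, Euler--Maclaurin summation on each residue class modulo $n$ gives (compare \cite[Lemma 2.1]{GZ})
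\begin{equation}\label{eq:EM}
(ye^{-\nu h};\xi e^{-h})_\infty\sim\exp\Big(-\frac{\Li_2(y^n)}{n^2h}\Big)D_\xi(y,\nu)\Big(1+\sum_{j\ge1}d_j(y)h^j\Big),
\end{equation}
where
$$D_\xi(y,\nu)=\prod_{j=0}^{n-1}(1-\xi^jy)^{\frac12-\frac{j+\nu}n}.$$
The expansion is uniform on compact subsets of $\{y:y^n\notin[1,\infty)\}$, the $d_j$ are holomorphic there, and all powers are principal.

If $t=\tau e^{u/a\ell}$, then $t^{a\ell}=\alpha e^u$ and $t^{b\ell}=\beta e^{\gamma u}$. So \eqref{eq:EM} yields, uniformly for $\re u\le\sigma<0$,
\begin{equation}\label{eq:integrand}
e^{u^2/2\Lambda s}\Phi(t)\sim e^{W(u)/\Lambda s}\Delta(t)\Big(1+\sum_{j\ge1}\Delta_j(t)s^j\Big).
\end{equation}
The $\Delta_j$ are holomorphic in $|t|<1$, and
$$\Delta(t)=\frac{D_{\zeta^k}(t^k,\frac12)}{D_{\zeta^{k+1}}(t^{k+1},\frac12)}\quad\text{(first kind)},\qquad \Delta(t)=\frac{D_{\zeta^{k+1}}(\zeta^{k+1}t,1)}{D_{\zeta^k}(t,0)}\quad\text{(second kind)}.$$
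The leading coefficient in Theorem \ref{thm:main} is
\begin{equation}\label{eq:E0}
E_0(u)=W''(u)^{-1/2}\sum_{\tau^\ell=\epsilon}\G(\tau)\,\Delta\big(\tau e^{u/a\ell}\big).
\end{equation}

\subsection{Method of Computation}
Put $N=(k+1)/\gamma=ab'$. Then
\begin{equation}\label{eq:derivatives}
\begin{split}
W'(u)&=u+k\log(1-\alpha e^u)-N\log(1-\beta e^{\gamma u}),\\
W''(u)&=\frac{k+1}{1-\beta e^{\gamma u}}-\frac k{1-\alpha e^u}.
\end{split}
\end{equation}
The two kinds were chosen so that few sign patterns occur.

\begin{lemma}\label{lem:cases}
Parts \textup{(1)} and \textup{(2)} of Theorem \ref{thm:main} are the cases with $a'=b'=1$, of the first and second kind respectively. In part \textup{(3)}, either $(\alpha,\beta)=(-1,1)$, or $\alpha=\beta=1$ and $\gamma<1$. In part \textup{(4)} we have $\alpha=1$, $\gamma>1$ and $a'>b'$. There, either $\beta=1$ and $a',b'$ are odd, or $\beta=-1$ and $a,a'$ are even.
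\end{lemma}

\begin{proof}
The first statement is immediate from the definitions. For the rest we use $bb'-aa'=1$. If $\epsilon=1$, then $a'$ and $b'$ are odd, and $a\ne b$. If $\epsilon=-1$ and $\zeta$ is of the first kind, then $a,a'$ are even and $a'>b'$, so $b>a$.

If $\epsilon=-1$ and $\zeta$ is of the second kind, then exactly one of $a,b$ is even. When $b$ is even, $(\alpha,\beta)=(-1,1)$. When $a$ is even, $b'$ is odd and so $a'$ is even. Then $b>a$, since $\zeta$ is not of the first kind.

Finally, $b>a$ forces $a'\ge b'$, with equality only if $a'=b'=1$.
\end{proof}

For parts (3) and (4) we find a vertical line on which $\re W$ is largest only at saddle points. This is done in Sections \ref{sec:real} and \ref{sec:complex}. For parts (1) and (2) the contour must be pushed across the imaginary axis, through a gap in the poles of $\Phi$. This is the subject of Section \ref{sec:infinity}. Sections \ref{sec:proof1} and \ref{sec:proof2} complete the proofs of the two theorems.

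Throughout we write $u=-x+i\theta$. For $-1<r<1$ we put
$$\omega(r,\theta)=-\arg(1-re^{i\theta})=\int_0^r\frac{\sin\theta\,dy}{1-2y\cos\theta+y^2}.$$
This function is monotone in $r$, odd and $2\pi$-periodic in $\theta$, and satisfies $\omega(-r,\theta)=\omega(r,\theta+\pi)$. For $r>0$ it is positive and strictly concave in $\theta$ on $(0,\pi)$, and
\begin{equation}\label{eq:omega}
|\omega|\le\arcsin r,\qquad \partial_\theta\omega=\re\frac{re^{i\theta}}{1-re^{i\theta}}\ge-\frac r{1+r}.
\end{equation}
For $\pi/2\le\theta<\pi$ the ratio $\omega/r$ decreases in $r>0$. Since $\partial_\theta\re\Li_2(re^{i\theta})=-\omega$, we also have
\begin{equation}\label{eq:Li}
\Li_2(-|z|)\le\re\Li_2(z)\le\Li_2(|z|)\qquad(|z|\le1).
\end{equation}

\section{Calculations on the real saddle point}\label{sec:real}

\begin{proposition}\label{prop:real}
In part \textup{(3)} of Theorem \ref{thm:main}, $W'$ has a unique negative zero $u_0$. Moreover $W''(u_0)>0$, and $\re W(u_0+i\theta)\le W(u_0)-\theta^2/4$ for all real $\theta$.
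\end{proposition}

\begin{proof}
By \eqref{eq:derivatives} and Lemma \ref{lem:cases}, on the negative axis $W''>0$ and $W'$ increases from $-\infty$ to $+\infty$. If $(\alpha,\beta)=(-1,1)$, the inequality follows from \eqref{eq:Li}.

Let $\alpha=\beta=1$ and $\gamma<1$. Apply $\nu^{-2}e^{\nu u}=\int_\nu^\infty(2-yu)e^{yu}y^{-3}dy$ to each term of the two dilogarithms. This gives
$$W(u)=\frac{u^2}2+\int_0^\infty(2-yu)e^{yu}\,d\mu(y),\qquad d\mu=\big((k+1)\lfloor y/\gamma\rfloor-k\lfloor y\rfloor\big)\frac{dy}{y^3}\ge0 .$$
With $u_0=-x$, the equation $W'(u_0)=0$ reads $x=\int y(1+yx)e^{-yx}d\mu$. Hence $\int y^2e^{-yx}d\mu<1$. Since $|2+yx-iy\theta|\le2+yx+y^2\theta^2/4$, we obtain $\re W(u_0+i\theta)-W(u_0)\le-\theta^2/2+\theta^2/4$.
\end{proof}

\section{Calculations on the complex saddle points}\label{sec:complex}

In this section we are in part (4) of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:complex}
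The zero $u_0$ described in part \textup{(4)} exists, and it satisfies $\re W''(u_0)>0$ and $\im W(u_0)<0$. On the vertical line through $u_0$, the function $\re W$ is largest exactly at $u_0$ and $\overline{u_0}$.
\end{proposition}

Put
$$r=e^{-x},\qquad\rho=r^\gamma,\qquad\delta=\gamma-1,\qquad m=N\delta=k+1-N .$$
By Lemma \ref{lem:cases}, $m-1=a(a'-b')$ is positive and even, and $\delta\ge1/a$. Thus $m\ge3$, $k\ge3$, $N<k$, and
\begin{equation}\label{eq:arith}
k\delta-m=\delta(m-1)\ge\begin{cases}2&\text{if }\beta=1,\\1&\text{if }\beta=-1.\end{cases}
\end{equation}
From \eqref{eq:derivatives},
\begin{align*}
\re W'&=-x+k\log|1-e^u|-N\log|1-\beta e^{\gamma u}|,\\
\im W'&=\theta-k\,\omega(r,\theta)+N\omega(\beta\rho,\gamma\theta)=-\partial_\theta\re W .
\end{align*}
In particular $W'<0$ on the negative axis. With $J(r,\theta)=\omega-\theta\,\partial_\theta\omega$ we have
\begin{equation}\label{eq:J}
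\theta^2\,\partial_\theta\big(\theta^{-1}\im W'\big)=kJ(r,\theta)-NJ(\beta\rho,\gamma\theta).
\end{equation}
The first two lemmas show that $\re W$ is unimodal for $0\le\theta\le\pi$.

\begin{lemma}\label{lem:ray}
Let $0<r<1$ and $\theta>0$. Then $J(r^\lambda,\lambda\theta)$ is positive and decreasing in $\lambda$ for $0<\lambda\le\pi/\theta$.
\end{lemma}

\begin{proof}
Positivity follows from the concavity of $\omega$. The operator $\mathcal D=x\partial_x+\theta\partial_\theta$ commutes with $\theta\partial_\theta$, and
$$\mathcal D\omega=\im\frac{ue^u}{1-e^u}=\frac\theta2(Q-1),\qquad Q=\frac{\sinh x-x\theta^{-1}\sin\theta}{\cosh x-\cos\theta}.$$
Hence $\mathcal DJ=-\frac12\theta^2\partial_\theta Q$. For $0<\theta<\pi$, the derivative $\partial_\theta Q$ has the sign of $xf(\theta)-Q$, where $f(\theta)=(1-\theta\cot\theta)/\theta^2$. The function $f$ increases from $f(0)=1/3$, and $3(\sinh x-x)<x(\cosh x-1)$. So the numerator of $Q$ is
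$$\sinh x-x+x\int_0^\theta f(y)\sin y\,dy<xf(\theta)(\cosh x-\cos\theta).$$
Therefore $\mathcal DJ<0$.
\end{proof}

\begin{lemma}\label{lem:unimodal}
If $\rho\le1/4$ and $0<\theta\le\pi$, then \eqref{eq:J} is positive.
\end{lemma}

\begin{proof}
Let $\varphi=\gamma\theta$. If $\varphi\le\pi$, then $J(\rho,\varphi)\le J(r,\theta)$ by Lemma \ref{lem:ray}, and $J(-\rho,\varphi)\le0$ by convexity. The claim follows since $N<k$.

Let $\varphi>\pi$ and $\lambda=\pi/\theta\in[1,\gamma)$. Lemma \ref{lem:ray} gives $J(r,\theta)\ge J(r^\lambda,\pi)=\pi/(1+e^{\lambda x})$. It is therefore enough to find a number $B$ with
\begin{equation}\label{eq:two}
J(\beta\rho,\varphi)\le B\,\frac{\varphi\rho}{1+\rho}\qquad\text{and}\qquad B\,\frac{k+1}k\cdot\frac{1+e^{\lambda x}}{\lambda(1+e^{\gamma x})}<1 .
\end{equation}

For $\pi<\varphi\le3\pi/2$ take $B=1$. If $\beta=1$, the first inequality follows from $\omega(\rho,\varphi)\le0$ and \eqref{eq:omega}. If $\beta=-1$, it follows from
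$$J(-\rho,\varphi)\le\arcsin\rho+\varphi\rho^2\le\tfrac7{12}\varphi\rho .$$
The left side of the second inequality is convex in $\lambda$, and it equals $N/k$ at $\lambda=\gamma$. At $\lambda=1$ the inequality says that $k(e^{\gamma x}-e^x)>1+e^x$. Now $e^{x-\gamma x}\le4^{-\delta/\gamma}\le1-\frac{3\delta}{4\gamma}$, and $k\delta/\gamma=km/(k+1)\ge9/4$. So $k(e^{\gamma x}-e^x)\ge\frac{27}{16}e^{\gamma x}>1+e^x$.

For $\varphi>3\pi/2$ take $B=1.05$. Put $w=\beta\rho e^{i\varphi}$ and $z=w/(1-w)$. For $\omega=\omega(\beta\rho,\varphi)$ we have
$$|\omega|\le1.011\,|\sin\omega|=1.011\,|1-w|\,|\im z|\le1.264\,|\im z| .$$
The point $z$ lies on the circle with center $\rho^2/(1-\rho^2)$ and radius $\rho/(1-\rho^2)$. By Cauchy--Schwarz,
$$J(\beta\rho,\varphi)\le1.264\,|\im z|-\varphi\re z\le\frac{\rho\sqrt{\varphi^2+1.6}-\varphi\rho^2}{1-\rho^2}\le1.05\,\frac{\varphi\rho}{1+\rho}.$$
Since $1\le\lambda<2\gamma/3$ and $e^{\gamma x}\ge4$, the left side of the second inequality in \eqref{eq:two} is at most $1.05\cdot\frac43\cdot\frac15(1+4^{2/3})<0.99$.
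\end{proof}

Thus for $\rho\le1/4$ the function $\theta\mapsto\re W(-x+i\theta)$ has a unique maximum point $\theta(x)$ in $[0,\pi]$. By uniqueness, $\theta(x)$ is continuous in $x$. If $\im W'=0$ at some $\theta\in(0,\pi)$, then $\theta=\theta(x)$, and $\re W''=\partial_\theta\im W'>0$ there.

To control $|\theta|>\pi$ we will need the condition
\begin{equation}\label{eq:G}
\rho\le\tfrac14\qquad\text{and}\qquad N\omega(-\beta\rho,\gamma\pi)>-\pi .
\end{equation}
It persists when $\rho$ decreases. Its second half holds whenever $N\arcsin\rho<\pi$.

\begin{lemma}\label{lem:exists}
$W'$ has a zero with $0<\theta<\pi$ that satisfies \eqref{eq:G}.
\end{lemma}

\begin{proof}
If $(k,N)=(3,1)$, $(4,2)$ or $(5,3)$, then $(\beta,\gamma)=(1,4)$, $(-1,\frac52)$ or $(1,2)$ respectively. Substitution shows that $e^u=i/\sqrt3$, $i/2$ and $(-1+2i)/5$ give such zeros. We exclude these three pairs from now on.

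We will choose $x_1$ satisfying \eqref{eq:G}, and $\theta_1\in(\pi/2,\pi)$, such that
\begin{equation}\label{eq:B}
\im W'(-x_1+i\theta_1)\le0,\qquad \re W'(-x_1+i\theta)>0\quad(\theta_1\le\theta\le\pi).
\end{equation}
Then $\theta(x_1)\ge\theta_1$. So $\re W'(-x+i\theta(x))$ is positive at $x_1$, and it tends to $-\infty$ as $x\to\infty$. It therefore vanishes at some $x>x_1$. There $\theta(x)\ne0$, since $W'<0$ on the real axis. We check at the end that $\theta(x)\ne\pi$, so that this point is the required zero.

In each case below, $x$, $r$ and $\rho$ refer to $x_1$. We use the bounds
$$\omega(\tfrac14,\tfrac{2\pi}3)>0.19,\qquad \omega(0.4,\tfrac{2\pi}3)>0.28,\qquad\omega(\tfrac12,\tfrac{2\pi}3)>0.33,$$
and the inequality $\log|1-e^u|\ge\frac12\log(1+r+r^2)\ge r/2$ for $2\pi/3\le\theta\le\pi$.

\smallskip
\emph{Case 1: $\beta=1$ and $\gamma\le2$.} Here $m\ge5$, since $m=3$ forces $(k,N)=(5,3)$. Take $\rho=1/4$ and $\theta_1=2\pi/(1+\gamma)$. Condition \eqref{eq:G} holds because $\omega(-\rho,\gamma\pi)\ge0$. We have $\gamma\theta_1=2\pi-\theta_1$, and $\eta:=\pi-\theta_1=\delta\theta_1/2\le\pi/3$. By concavity, $\omega(\frac14,\theta_1)\ge0.19\cdot3\eta/\pi\ge0.09\,\delta\theta_1$. By \eqref{eq:arith}, $(k+N)\delta\ge2m+2\ge12$. So at $\theta_1$,
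$$\im W'\le\theta_1-(k+N)\,\omega(\tfrac14,\theta_1)<0 .$$
For $1\le\gamma\le2$ we have $r=4^{-1/\gamma}\ge\gamma/4$ and $\cos\eta\ge1-\frac{3\eta}{2\pi}\ge1/\gamma$. Hence on $[\theta_1,\pi]$ we have $|1-e^u|^2\ge\frac32+\frac{\gamma^2}{16}\ge\frac{25+2\delta}{16}$, and
$$\re W'\ge(m-1)\log\frac54+\frac{m+2}{27}-\frac{\log4}\gamma .$$
This is positive for $m\ge7$. It is also positive for $m=5$, since then $\gamma\ge3/2$ by \eqref{eq:arith}.

\smallskip
\emph{Case 2: $\beta=-1$ and $\gamma\le3/2$.} Take $\rho=1/(m+1)$ and $\theta_1=2\pi/3$. By \eqref{eq:omega}, $N\omega(\rho,\gamma\pi)\ge-\pi m\rho>-\pi$, which gives \eqref{eq:G}. We have $x>0.92$ and $r<0.4$. By \eqref{eq:arith},
$$kr\ge\delta^{-1}e^{\delta x}\ge\delta^{-1}+x+\tfrac12\delta x^2>3.1 .$$
Since $\omega(-\rho,\gamma\theta_1)\le0$, we get $\im W'\le\theta_1-0.7kr<0$ at $\theta_1$. On $[\theta_1,\pi]$ we have $\cos\gamma\theta\le0$, so $N\log|1+e^{\gamma u}|\le N\rho^2/2\le\frac3{32\delta}$. Therefore
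$$\delta\re W'\ge\tfrac12e^{\delta x}-\delta x-\tfrac3{32}\ge1-\log2-\tfrac3{32}>0 .$$

\smallskip
In the cases that remain, either $\gamma>2$, or $\beta=-1$ and $3/2<\gamma<2$. Put $\gamma_0=2$ or $\gamma_0=3/2$ accordingly. The integer $\gamma_0N$ is less than $k+1$, so $k\ge\gamma_0N$.

If $\gamma_0=3/2$, then $N\ge28$. Indeed, $a'/b'=k/N$ lies in $[\frac32,2)$ with $a'$ even and $b'$ odd, so $b'\ge5$. Also either $a\ge6$ or $(a,b)=(4,7)$, and in the latter case $b'\equiv3\pmod4$.

\smallskip
\emph{Case 3: the remaining cases with $N\ge12$.} Take $\rho=3/N$ and $\theta_1=2\pi/3$. Then $N\arcsin\rho<3.04$. Put $r_0=\rho^{1/\gamma_0}$ and $z=(N/3)^{1-1/\gamma_0}$. We have
$$r_0\le\min(r,\tfrac12),\qquad z\ge2,\qquad kr_0\ge4.5z,\qquad x\le2\log z.$$
So $\im W'\le2.1-0.66\cdot9+3.04<0$ at $\theta_1$. On $[\theta_1,\pi]$ we get $\re W'\ge2.25z-3-2\log z>0$.

\smallskip
\emph{Case 4: the remaining cases with $N\le11$.} Here $\gamma>2$. Take $\rho=1/4$ and $\theta_1=1.9$. Then $r>1/2$ and $N\arcsin\rho<0.253N<\pi$. At $\theta_1$ and on $[\theta_1,\pi]$ respectively,
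$$\im W'\le1.9-k\,\omega(r,1.9)+0.253N,\qquad \re W'\ge0.226k-0.224N-0.694 .$$
For $k\ge8$, these give \eqref{eq:B} because $N\le k/2$ and $\omega(\frac12,1.9)>0.386$. For $k\le7$, note that $N\mid K$ and that $k-N$ is even. So only $(k,N)=(5,1),(6,2),(7,1)$ are left. In these cases $r>2/3$, and $\omega(\frac23,1.9)>0.478$ gives \eqref{eq:B}.

\smallskip
It remains to exclude $\theta(x)=\pi$ at the point where $\re W'=0$. This would require $\im W'(-x+i\pi)\le0$, that is, $N\omega(\beta\rho,\gamma\pi)\le-\pi$. In Case 2 the left side is positive. In Cases 3 and 4 its modulus is less than $\pi$. In Case 1, \eqref{eq:omega} would give $m\rho/(1+\rho)\ge1$, and then
$$\re W'(-x+i\pi)>-x+N\big(\log(1+r)-\log(1+\rho)\big)\ge-x+\frac{mx\rho}{1+\rho}\ge0 .$$
This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:complex}]
Only finitely many zeros of $W'$ in the half-strip have $\rho\le1/4$. By Lemma \ref{lem:unimodal} they have distinct real parts. By Lemma \ref{lem:exists}, the leftmost zero $u_0=-x_0+i\theta(x_0)$ exists and satisfies \eqref{eq:G}. Lemma \ref{lem:unimodal} gives $\re W''(u_0)>0$. It also gives $\im W'(-x_0+i\pi)>0$, that is,
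\begin{equation}\label{eq:G2}
N\omega(\beta\rho,\gamma\pi)>-\pi .
\end{equation}

Put $w=\beta\rho e^{i\gamma\pi}$. The sum
$$\omega(\beta\rho,\gamma\pi+y)+\omega(\beta\rho,\gamma\pi-y)=-\arg(1-2w\cos y+w^2)$$
is monotone in $\cos y$, because the argument is monotone along a segment that avoids $0$. So the sum lies between $2\omega(\beta\rho,\gamma\pi)$ and $2\omega(-\beta\rho,\gamma\pi)$. By \eqref{eq:G} and \eqref{eq:G2},
$$\im W'\big(-x_0+i(\pi+y)\big)+\im W'\big(-x_0+i(\pi-y)\big)>0\qquad\text{for all real }y.$$
Integrating, we see that $\re W$ is smaller at $\theta=\pi+y$ than at $\theta=\pi-y$, for every $y>0$. Now $\re W$ is even in $\theta$ and tends to $-\infty$. Its maximum on the line is therefore attained only where $|\theta|\le\pi$, and so only at $u_0$ and $\overline{u_0}$.

Finally, \eqref{eq:G2} persists for $x\ge x_0$, so $\theta(x)<\pi$ there. Also $\theta(x)=0$ for large $x$. Let $x_2>x_0$ be the first point with $\theta(x_2)=0$. For $x_0\le x<x_2$, the curve $u=-x+i\theta(x)$ is smooth and $L=W'(u)$ is real on it. From $dx=-\re(1/W'')\,dL$ we see that $L$ decreases in $x$. Since $d(\im W-\theta L)=-\theta\,dL$, the function $\im W-\theta L$ strictly increases along the curve. It equals $\im W(u_0)$ at $x_0$, and it vanishes at $x_2$.
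\end{proof}

\section{The saddle point at infinity}\label{sec:infinity}

In this section $a'=b'=1$, so that $a=k$, $b=k+1$ and $\epsilon=1$. Put $u=kv$, $h=M\ell^2s$, and
$$U(v)=\frac{W(kv)}{k^2}=\frac{v^2}2-\frac{\Li_2(e^{kv})}k+\frac{\Li_2(e^{(k+1)v})}{k+1}.$$
Then \eqref{eq:integral} becomes
\begin{equation}\label{eq:integral2}
g_k(q)=\frac1{i\sqrt{2\pi h}}\sum_{\tau^\ell=1}\G(\tau)\int e^{v^2/2h}\Phi(t)\,dv,\qquad t=\tau e^{v/\ell}.
\end{equation}
We have
$$U'(v)=\frac v2+\log\frac{\sinh(kv/2)}{\sinh((k+1)v/2)}.$$
So $U$ continues holomorphically to the strip $S=\{|\im v|<2\pi/(k+1)\}$. Since $U(0)=-\lambda_k/2$, it satisfies
\begin{equation}\label{eq:reflection}
U(v)+U(-v)=\frac{v^2}2-\lambda_k .
\end{equation}
In particular, for $v\in S$ with $\re v\ge0$,
\begin{equation}\label{eq:right}
U(v)+\lambda_k=\frac{\Li_2(e^{-kv})}k-\frac{\Li_2(e^{-(k+1)v})}{k+1}.
\end{equation}

\begin{lemma}\label{lem:strip}
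On compact subsets of $S$ we have $|e^{v^2/2h}\Phi(t)|\asymp e^{\re U(v)/h}$ if $\gcd(c,K)=1$. If $K\mid c$, the same holds with $(1-t)\Phi(t)$ in place of $\Phi(t)$. In both cases the function is holomorphic in $S$.
\end{lemma}

\begin{proof}
Cancelling common factors gives
$$\phi_1(t)=\frac{\prod_{\xi^k=1,\ \xi\ne1}(\xi t;q)_\infty}{\prod_{\xi^{k+1}=1,\ \xi\ne1}(\xi t;q)_\infty},\qquad (1-t)\phi_2(t)=\frac{\prod_{j=1}^{k-1}(tq^{(k+1)j};q^K)_\infty}{\prod_{j=1}^{k}(tq^{kj};q^K)_\infty}.$$
For each factor, the number $y^n$ in \eqref{eq:EM} is $e^v$ times a nontrivial $k$th or $(k+1)$st root of unity. It is not a positive real when $v\in S$. So no factor vanishes, and \eqref{eq:EM} applies to each. The resulting exponent is holomorphic in $S$. It equals $U/h$ for $\re v<0$, and hence throughout $S$.
\end{proof}

\begin{lemma}\label{lem:contour}
We have $\re U<-\lambda_k$ at the points $i\theta$ with $|\theta|\ge\pi/k$, and at the points $x\pm i\pi/k$ with $x\ge0$.
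\end{lemma}

\begin{proof}
Recall that $\re\Li_2(e^{2\pi iy})=\pi^2/6-\pi^2P(y)$, where $P(y)=\{y\}(1-\{y\})$. Let $y\ge0$ and $f=\{ky\}\le ky$. Then $P((k+1)y)\ge(f+y)(1-f-y)$, so
$$\frac{P(ky)}k-\frac{P((k+1)y)}{k+1}\le\frac{f(1-f)}K+\frac{y^2+2yf-y}{k+1}\le\frac{y^2+yf}{k+1}\le y^2 .$$
Hence $\re U(i\theta)\le-\lambda_k/2-\theta^2/4$, which gives the first claim. On the two rays, \eqref{eq:right} and \eqref{eq:Li} give
\[\re U+\lambda_k\le\frac{\Li_2(-e^{-kx})}k-\frac{\Li_2(-e^{-(k+1)x})}{k+1}<0 .\qedhere\]
\end{proof}

Let $\Gamma_X$ be the polygonal path through
$$-\eta-i\infty,\quad-\eta-\frac{i\pi}k,\quad X-\frac{i\pi}k,\quad X+\frac{i\pi}k,\quad-\eta+\frac{i\pi}k,\quad-\eta+i\infty .$$
Its three middle edges lie in $S$. By Lemma \ref{lem:contour} and the uniform continuity of $\Li_2$ on the closed unit disc, we may fix $\eta>0$ so that $\re U\le-\lambda_k-\kappa$ on the part of $\Gamma_X$ with $\re v\le0$. By \eqref{eq:integrand} and Lemma \ref{lem:strip}, that part contributes $O(e^{-(\lambda_k+\kappa/2)/h})$ to \eqref{eq:integral2}.

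\begin{proposition}\label{prop:multiple}
Part \textup{(2)} of Theorem \ref{thm:main} holds.
\end{proposition}

\begin{proof}
By \eqref{eq:right} we can fix $X$ so that $\re U\le-\frac34\lambda_k$ on all of $\Gamma_X$. Moving the contour to $\Gamma_X$ crosses just one pole, at $\tau=1$ and $v=0$. Hence
$$g_k(q)=\G(1)\sqrt{\frac{2\pi}{Ks}}\;\frac{(q^{k+1};q^{k+1})_\infty}{(q^k;q^k)_\infty}+O\big(h^{-1/2}e^{-3\lambda_k/4h}\big).$$
Now apply \eqref{eq:eta}, using $|\G(1)|^2=K/c$ and $\lambda_k/(2h)=\pi^2/(6c^2s)$.
\end{proof}

\begin{proposition}\label{prop:coprime}
Part \textup{(1)} of Theorem \ref{thm:main} holds.
\end{proposition}

\begin{proof}
Here $\ell=c$ and $h=c^2s$, and no pole is crossed in moving to $\Gamma_X$. The function $R(t)=\phi_1(t)\phi_1(q/t)$ satisfies $R(qt)=tR(t)$. A shift of the summation index gives
\begin{equation}\label{eq:shift}
\G(\zeta\tau)=\tau^{-1}\G(\tau),
\end{equation}
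for any $\zeta$ of the first kind. Put
$$H_\tau(v)=\G(\tau)e^{v^2/2h}R(te^{-s/2})=\G(\tau)e^{v^2/2h}\Phi(t)\Phi(\zeta/t).$$
Then $H_{\zeta\tau}(v-cs)=H_\tau(v)$, so each $H_\tau$ has period $h$.

By Lemma \ref{lem:strip}, \eqref{eq:reflection} and periodicity, $|H_\tau|\asymp e^{-\lambda_k/h}$ on every closed substrip of $S$. Estimate the Fourier coefficients of $H_\tau$ on a substrip wider than $|\im v|\le\pi/k$. This shows that, for all $\tau$,
$$H_\tau(v)=H\big(1+O(e^{-\kappa/s})\big)\qquad(|\im v|\le\pi/k),$$
where
$$H=H_1(cs/2)=\G(1)\,e^{s/8}\,\frac k{k+1}\,\frac{(q^k;q^k)_\infty^2}{(q^{k+1};q^{k+1})_\infty^2}.$$
By \eqref{eq:eta}, $H=\varpi c^{-1/2}e^{-\lambda_k/h+s/24}(1+O(e^{-\kappa/s}))$, where $|\varpi|=1$, and $\varpi=1$ if $c=1$.

The summand in \eqref{eq:integral2} is $H_\tau(v)/\Phi(z)$, where $z=\zeta/t$ and $z^c=e^{-v}$. For $\re v\ge1$, \eqref{eq:integrand} and \eqref{eq:reflection} give
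$$\frac1{\Phi(z)}\sim e^{(U(v)+\lambda_k)/h}\sum_{j\ge0}f_j(z)s^j ,$$
with $f_j$ holomorphic in $|z|<1$ and $f_0(0)=1$.

Put $y=e^{-kv}/(kh)$, and choose $X$ so that $|y|=1$ on the right edge of $\Gamma_X$. On the horizontal edges $y$ is negative. There $\re(U+\lambda_k)/h\le-\kappa|y|$, by Lemma \ref{lem:contour} and \eqref{eq:right}. So the part with $|y|>\log^2s$ contributes less than $|H|$ times any power of $s$.

On the rest of the path we expand the $f_j$ in powers of $z$, and we expand \eqref{eq:right} in powers of $e^{-v}=(khy)^{1/k}$. Summing over $\tau$ removes every power of $z$ that is not a power of $z^c$. Thus
$$\sum_\tau\frac1{\Phi(z)}\sim c\,e^y\Big(1+\sum_{j\ge1}s^{j/k}P_j(y^{1/k})\Big)$$
for certain polynomials $P_j$. By Hankel's formula, $\frac1i\int e^yy^\nu\,dv=\frac{2\pi}{k\,\Gamma(1-\nu)}$, up to an error smaller than any power of $s$. So $g_k(q)$ is $\frac Hk\sqrt{2\pi/s}$ times an asymptotic series in $s^{1/k}$ with constant term $1$.
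\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof1}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (1) and (2) are Propositions \ref{prop:coprime} and \ref{prop:multiple}.

For parts (3) and (4), take $\sigma=\re u_0$ in \eqref{eq:integral} and insert \eqref{eq:integrand}. On this line $\Delta$ and the $\Delta_j$ are bounded, and $\re W=-\theta^2/2+O(1)$. By Propositions \ref{prop:real} and \ref{prop:complex}, $\re W$ is largest only at $u_0$ and $\overline{u_0}$. At these points $W'=0$ and $\re W''>0$. Laplace's method now gives the stated expansions, with leading coefficient \eqref{eq:E0}.

It remains to prove that $E_0(u)\ne0$ when $c\mid K$, that is, when $c=c_0c_1$. For the second kind $\ell=1$, and \eqref{eq:E0} is a single nonzero term.

Let $\zeta$ be of the first kind. We have $D_\xi(\xi y,\nu)/D_\xi(y,\nu)=(1-y^n)^{1/n}/(1-y)$. Together with \eqref{eq:shift} and $W'(u)=0$, this gives
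$$\frac{\G(\zeta\tau)\Delta(\zeta t)}{\G(\tau)\Delta(t)}=\frac{1-t^{-k-1}}{1-t^{-k}},\qquad t=\tau e^{u/ac}.$$
Fix $\tau$, and put $(y_0,\xi_0)=(t^{-k-1},\zeta^{-k-1})$ and $(y_1,\xi_1)=(t^{-k},\zeta^{-k})$. Then $|y_i|>1$, and $\xi_i$ has order $c_i$. The number $E_0(u)$ is a nonzero multiple of
$$\Sigma=\sum_{j\bmod c}\frac{(y_0;\xi_0)_j}{(y_1;\xi_1)_j}.$$
The terms have period $c$, so $(1-y_0^{c_0})^{c_1}=(1-y_1^{c_1})^{c_0}$. As $c_0$ and $c_1$ are coprime, there is a $Y\ne0$ with $Y^{c_i}=1-y_i^{c_i}$ for $i=0,1$. By the Chinese remainder theorem, $\Sigma=F_0(Y)F_1(Y)$, where
$$F_0(Y)=\sum_{j\bmod c_0}\frac{(y_0;\xi_0)_j}{Y^j},\qquad F_1(Y)=\sum_{j\bmod c_1}\frac{Y^j}{(y_1;\xi_1)_j}.$$
Each $F_i$ is defined at every $c_i$th root of $1-y_i^{c_i}$. Shifting $j$ shows that at such roots
$$y_0F_0(Y/\xi_0)=(1-Y)F_0(Y),\qquad y_1\xi_1^{-1}F_1(\xi_1Y)=(1-Y)F_1(Y).$$
So if $F_i$ vanished at one root, it would vanish at all of them. But its values at these roots sum to $c_i$. Hence $\Sigma\ne0$.
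\end{proof}

\section{Proof of Theorem \ref{thm:nogo}}\label{sec:proof2}

We first find a root of unity at which $G_k$ both grows and oscillates.

\begin{lemma}\label{lem:oscillation}
Let $k\ge3$. Let $c=k+1$ for odd $k$, and $c=2(k+1)$ for even $k$. There are nonzero constants $B_\pm$, and a constant $V$ with $\re V>0>\im V$, such that
$$G_k(\zeta e^{-s})=\sqrt s\,\Big(B_+e^{V/s}+B_-e^{\overline V/s}+O\big(se^{\re V/s}\big)\Big).$$
\end{lemma}

\begin{proof}
Here $\zeta$ is of the second kind, with $a=c/(k+1)$, $b=k+1$, $\alpha=1$ and $\Lambda=Ka^2$. We are in part (4) of Theorem \ref{thm:main}, and $c\mid K$. That theorem and \eqref{eq:eta} give the formula, with
$$V=\frac1\Lambda\Big(W(u_0)+\frac{\pi^2k}{6(k+1)}\Big).$$
Since $k\ge3$, it is enough to show that $\re W(u_0)>-\pi^2/8$. We have $\re\Li_2(ir)=\frac14\Li_2(-r^2)\le-r^2/5$. We also have $\re\Li_2(\beta e^{\gamma u})\ge-\rho\ge-r^2$. By Proposition \ref{prop:complex},
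\[\re W(u_0)\ge\re W\Big(-x_0+\frac{i\pi}2\Big)>-\frac{\pi^2}8+\Big(\frac k5-\frac{a^2}{k+1}\Big)r^2\ge-\frac{\pi^2}8 .\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nogo}]
Take $\zeta$ and $V$ from Lemma \ref{lem:oscillation}, and let $\varepsilon^2<\re V$. Suppose that $p_k(n)$ is a finite sum of Bessel terms up to $O(e^{\varepsilon\sqrt n})$. We have
$$\Big(\frac{n+n_0}y\Big)^{\nu/2}I_\nu\Big(2\sqrt{(n+n_0)y}\Big)=\frac1{2\pi i}\int z^{-\nu-1}e^{(n+n_0)z+y/z}\,dz,$$
where the path is a Hankel contour about the negative axis. We take it inside $\re z<s$.

Multiply by $(\zeta/\xi)^ne^{-ns}$ and sum the geometric series over large $n$. Then enlarge the contour to a fixed small Hankel contour. This crosses a pole, at $z=s$, only if $\xi=\zeta$, and the remaining integral is bounded as $s\downarrow0$. Since $\sum_ne^{\varepsilon\sqrt n-ns}=O(e^{\varepsilon^2/s})$, we obtain a finite sum
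\begin{equation}\label{eq:realexponents}
G_k(\zeta e^{-s})=\sum_js^{-\nu_j-1}e^{n_js}\int e^{y/s}\,d\mu_j(y)+O\big(e^{\varepsilon^2/s}\big).
\end{equation}

For $\re z>\re V$ consider
$$F(z)=\int_1^\infty T^{1/2}\,G_k(\zeta e^{-1/T})\,e^{-zT}\,dT .$$
By Lemma \ref{lem:oscillation}, $F(V+\eta)=B_+/\eta+O(\log(1/\eta))$ as $\eta\downarrow0$.

On the other hand, the contribution to $F$ of each main term in \eqref{eq:realexponents} continues holomorphically to $\im z<0$. To see this, turn the path of integration to $T\in1+i[0,\infty)$, which is allowed because $y$ is real. The contribution of the error term is holomorphic for $\re z>\varepsilon^2$. So $F$ is bounded near $V$, which is a contradiction.
\end{proof}

\end{document}
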